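\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\qed}{{\vrule height 1ex width 1ex depth -.1ex }}
\def\zz{{\bf Z}}
\def\qq{{\bf Q}}
\def\proof{\noindent{\bf Proof. }}

\begin{document}

\title{A characterization of the finite abelian groups in which the Coven--Meyerowitz condition holds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{intro}

Two subsets $A,B$ of a finite abelian group $G$ form a {\em tiling}, written $A\oplus B=G$, when the sums $a+b$ list the elements of $G$ without repetition. Each of the two sets is then a {\em complement} of the other. For a character $\chi$ of $G$, put $A(\chi)=\sum_{a\in A}\chi(a)$. By Fourier inversion, $A\oplus B=G$ if and only if
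\begin{equation}\label{crit}
|A|\,|B|=|G|\quad\hbox{and}\quad A(\chi)B(\chi)=0\hbox{ for all }\chi\neq1.
\end{equation}
Multisets which satisfy (\ref{crit}) are automatically sets.

Tilings of $\zz$ by a finite set are periodic \cite{New}, so they correspond to tilings of the cyclic groups $\zz_M=\zz/M\zz$. For a finite set $A$ of nonnegative integers, let $S_A$ consist of the prime powers $s$ for which the cyclotomic polynomial $\Phi_s(x)$ divides $\sum_{a\in A}x^a$. Coven and Meyerowitz \cite{CM} introduced two conditions. The first, (T1), is $|A|=\prod_{s\in S_A}\Phi_s(1)$. The second, (T2), asks that $\Phi_{s_1\cdots s_k}(x)$ be a divisor as well whenever $s_1,\dots,s_k\in S_A$ are pairwise coprime. They proved that the two conditions together imply tiling, and that (T1) is necessary. The necessity of (T2) has been established in stages:
\begin{itemize}
\item Coven and Meyerowitz obtained it when $|A|$ has at most two prime factors.
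\item Granville, {\L}aba and Wang \cite{GLW} treated $|A|=p^\alpha q^\beta r^\gamma$, $|B|=pqr$. They showed that equi-distribution of $A$ modulo $p$, $q$ and $r$ then implies equi-distribution modulo $pqr$.
\item {\L}aba and Londner \cite{LL1}, \cite{LL2}, \cite{LL3} settled the case $M=(pqr)^2$.
\item A recent preprint of Prajapati \cite{P} proves it for every $M$. A second preprint claiming this result, by C.~Li et al., is reported in \cite{KMMS}.
\end{itemize}

In this paper we drop the assumption that $G$ is cyclic, and determine exactly when (T2) remains true. There are two natural ways to state it. Fix a tiling $A\oplus B=G$ and a set of primes $\Pi$. Let $\chi_1,\dots,\chi_k$, $k\geq1$, range over the nontrivial characters whose orders are powers of distinct primes in $\Pi$. The conditions {\em on} $\Pi$ are:

\medskip
{\it (T2) if $A(\chi_i)=0$ for all $i$, then $A(\chi_1\cdots\chi_k)=0$;}

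\medskip
{\it (T2$'$) if $B(\chi_i)\neq0$ for all $i$, then $A(\chi_1\cdots\chi_k)=0$.}
\medskip

\noindent When $\Pi$ is not mentioned, it is the set of all primes. The second condition is the weaker one, as it concerns only those zeros of $A$ which are forced by (\ref{crit}). For cyclic groups both reduce to the original (T2), by Lemma \ref{alloc} below.

We write $G_p$ for the Sylow $p$-subgroup of $G$, and identify its dual $\widehat G_p$ with the group of characters of $G$ of $p$-power order. Call $p$ {\em wild} if $G_p$ is not cyclic and $p$ divides both $|A|$ and $|G|/|A|$. Otherwise call $p$ {\em tame}. This depends only on $G$ and $|A|$.

\begin{theorem}\label{main}
Let $G$ be an abelian group of order $mn$, and let $\Pi$ be a set of at least two prime divisors of $m$. Consider the tilings $A\oplus B=G$ with $|A|=m$.
\begin{itemize}
\item[(a)] They all satisfy (T2) on $\Pi$ if and only if $\Pi$ contains no wild prime.
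\item[(b)] They all satisfy (T2$'$) on $\Pi$ if and only if either $\Pi$ contains at most one wild prime, or $n$ is a product of two distinct primes.
\end{itemize}
\end{theorem}

\begin{corollary}\label{groups}
Every tiling of $G$ satisfies (T2) if and only if $G$ is cyclic or has prime power order. Every tiling of $G$ satisfies (T2$'$) if and only if no proper subgroup of $G$ is isomorphic to $\zz_{pq}\times\zz_{pq}$ with $p,q$ distinct primes.
\end{corollary}

A cyclic group has no wild primes, so Theorem \ref{main} contains the results listed above. Note that nothing is assumed about the primes outside $\Pi$. For example, let $F$ be any finite abelian group and let a finite set $A$ tile $\zz\times F$. By the pigeonhole principle $A$ has a periodic tiling, and the wild primes of the resulting tilings of $\zz_M\times F$ divide $|F|$. Hence, if the first coordinates of the elements of $A$ are equi-distributed modulo distinct primes $p_1,\dots,p_k$ which do not divide $|F|$, then they are equi-distributed modulo $p_1\cdots p_k$.

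In a cyclic group, (T1) and (T2) together say that $A$ has a complement which is a product of subsets of the Sylow subgroups (see \cite{CM}, \cite{LL1}). This form of the characterization extends as follows.

\begin{theorem}\label{product}
Let $A$ tile $G$, and let $H$ be the product of the groups $G_p$ with $p$ wild. Then $A$ has a complement $C\times\prod_{p\ {\rm tame}}V_p$, where $C\subset H$ and $V_p\subset G_p$. In particular, if at most one prime is wild, then $A$ has a complement which is a product of subsets of the Sylow subgroups.
\end{theorem}

The last statement is false for every pair of wild primes. A product complement provides at least one triple of zeros $\chi,\psi,\chi\psi$ of $A$, with $\chi\in\widehat G_p$ and $\psi\in\widehat G_q$, for any two prime divisors $p,q$ of $|A|$. We show that even this remnant of (T2) may fail.

\begin{theorem}\label{examples}
Let $p,q,r$ be any distinct primes.
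\begin{itemize}
\item[(a)] There is a tiling with $|A|=p^\alpha q^\beta r^\gamma$, whose wild primes are $p$ and $q$, such that no $\chi\in\widehat G_p$ and $\psi\in\widehat G_q$ satisfy $A(\chi)=A(\psi)=A(\chi\psi)=0$.
\item[(b)] There is a tiling of a product of two cyclic groups, whose wild primes are $p,q,r$, such that $A(\chi\psi)\neq0$ for all nontrivial $\chi\in\widehat G_p$ and $\psi\in\widehat G_q$. This cannot happen if the wild primes are just $p$ and $q$.
\end{itemize}
\end{theorem}

Thus the bound on the number of wild primes in Theorem \ref{product} is optimal. We do not determine the individual groups with several noncyclic Sylow subgroups in which every tile nevertheless has a product complement.

The positive results come from the following identity.

\begin{theorem}\label{identity}
Let $A\oplus B=G$, and let $p$ be tame. If $\chi,\chi'\in\widehat G_p$ and $\psi\neq1$ is a character of order prime to $p$, then
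\begin{equation}\label{four}
A(\chi\psi)\,B(\chi)\,A(\chi')\,B(\chi'\psi)=0.
\end{equation}
\end{theorem}

Our proof of (\ref{four}) uses Prajapati's reduction to smaller tilings. Steps 1--3 in Section \ref{sec2} are adapted from \cite{P}, where the lemma behind Step 2 is already stated for general abelian groups. The induction in \cite{P} carries (T2) itself down to the trivial group, which is not possible when some primes are wild. The point of (\ref{four}) is that it can be proved at a single prime, with no information about the rest of $G$. We give the argument in full. In Section \ref{sec4} we use two known devices. One is the stacking of complements in layers, due to Kolountzakis and Matolcsi \cite{KM} (see also Zhang \cite{Z}). The other is the description of the graph of a function by a system of tiling equations, as in Greenfeld and Tao \cite{GT}.

\section{Proof of Theorems \ref{identity} and \ref{product}}
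\label{sec2}

We begin with a standard lemma, cf. \cite[Lemma 2.1]{CM}.

\begin{lemma}\label{alloc}
Let $A\oplus B=G$, and let $p$ be tame. For each nontrivial $\chi\in\widehat G_p$, exactly one of $A(\chi),B(\chi)$ is zero. There is a tiling $U_p\oplus V_p=G_p$, depending only on $G$ and $A$, such that for all $\chi\in\widehat G_p$
\[
U_p(\chi)=0\iff A(\chi)=0,\qquad V_p(\chi)=0\iff B(\chi)=0.
\]
\end{lemma}

\proof Since $\Phi_{p^j}(1)=p$, a set with a zero in $\widehat G_p$ has cardinality divisible by $p$. If $p\nmid|B|$, we may therefore take $U_p=G_p$, $V_p=\{0\}$. The case $p\nmid|A|$ is symmetric.

Otherwise $G_p=\zz_{p^\nu}$. Let $I$ be the set of $j\in\{1,\dots,\nu\}$ such that $A$ vanishes at one, hence at all, of the characters of order $p^j$. Define $J$ in the same way for $B$. If $a_p\in\{0,\dots,p^\nu-1\}$ is the component of $a$ in $G_p$, then $\prod_{j\in I}\Phi_{p^j}(x)$ divides $\sum_{a\in A}x^{a_p}$. Hence $p^{|I|}$ divides $|A|$, and similarly $p^{|J|}$ divides $|B|$, so that $|I|+|J|\leq\nu$. By (\ref{crit}), $I$ and $J$ must partition $\{1,\dots,\nu\}$. We take
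\[
U_p=\Big\{\sum_{j\in I}d_jp^{j-1}:\ 0\leq d_j<p\Big\},\qquad
V_p=\Big\{\sum_{j\in J}d_jp^{j-1}:\ 0\leq d_j<p\Big\}.
\]
The polynomials of these sets are $\prod_{j\in I}\Phi_{p^j}(x)$ and $\prod_{j\in J}\Phi_{p^j}(x)$. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{identity}.} The statement is symmetric in $A$ and $B$.

Suppose first that $p\nmid|B|$. We use the dilation argument of \cite{Tij}, \cite{CM}. Let $pB$ be the multiset $\{pb:\ b\in B\}$. It is congruent modulo $p$ to the $p$-fold convolution of $B$. Hence the number of representations of any element of $G$ in $A+pB$ is congruent to $|B|^{p-1}\equiv1$. These numbers have mean 1, so $A\oplus pB=G$. Iterating, $A\oplus p^NB=G$ for all $N$. Choose $N$ so that $(\chi\psi)^{p^N}=\psi$. Then $A(\chi\psi)B(\psi)=0$, which proves (\ref{four}) for $\chi'=1$. If $\chi'\neq1$, then $A(\chi')=0$.

It remains to consider $G=\zz_{p^\nu}\times H$ with $p\nmid|H|$. We induct on $\nu$; the case $\nu=0$ is (\ref{crit}). Write $A(\zeta,\psi)$ for the value of $A$ at the character $(x,h)\mapsto\zeta^x\psi(h)$. For $0\leq i<p$ let
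\[
A_i=\{(x,h)\in G':\ (i+px,h)\in A\},\qquad G'=\zz_{p^{\nu-1}}\times H,
\]
and define $B_j$ similarly. Then
\begin{equation}\label{split}
A(\zeta,\psi)=\sum_{i=0}^{p-1}\zeta^iA_i(\zeta^p,\psi),\qquad
B(\zeta,\psi)=\sum_{j=0}^{p-1}\zeta^jB_j(\zeta^p,\psi).
\end{equation}

{\bf Step 1.} Let $\psi$ be any character of $H$, possibly trivial, and let $\omega$ be a primitive $|H|$-th root of unity. If $\zeta^{p^\nu}=1$ and $\theta=\zeta^p\neq1$, then $\zeta$ has degree $p$ over $\qq(\theta,\omega)$. In this case a sum in (\ref{split}) can vanish only if all its terms do. By (\ref{crit}),
\begin{equation}\label{high}
A_i(\theta,\psi)B_j(\theta,\psi)=0\quad\hbox{for all }i,j\hbox{ and all }\theta\neq1.
\end{equation}
Now take $\zeta$ of order $p$. Since $\Phi_p$ is irreducible over $\qq(\omega)$,
\begin{equation}\label{low}
A_i(1,\psi)\hbox{ is independent of }i,\quad\hbox{or}\quad B_j(1,\psi)\hbox{ is independent of }j.
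\end{equation}

Let $F_{ij}$ count the representations of $(x,h)\in G'$ in $A_i+B_j$. These give distinct representations of $(i+j+px,h)$ in $A+B$, so $F_{ij}\in\{0,1\}$. By (\ref{high}), $F_{ij}$ depends only on $h$, and
\begin{equation}\label{Ft}
p^{\nu-1}\sum_{h\in H}F_{ij}(h)\psi(h)=A_i(1,\psi)B_j(1,\psi).
\end{equation}
From (\ref{low}) and (\ref{Ft}) we get $F_{ij}-F_{ij'}=F_{i'j}-F_{i'j'}$. Counting the pairs $(a,b)$ with $a+b\in\zz_{p^\nu}\times\{h\}$, we also get $\sum_{i,j}F_{ij}(h)=p$.

Fix $h$. If $F_{ij}(h)=1$ and $F_{ij'}(h)=0$ for some $i,j,j'$, then the $j$-th column of the matrix $(F_{ij}(h))$ consists of ones. Otherwise all rows are constant. In either case the $p$ ones fill a single column or a single row. Thus $H$ is partitioned into sets $X_0,\dots,X_{p-1},Y_0,\dots,Y_{p-1}$ such that $F_{ij}=1_{X_i}+1_{Y_j}$.

\medskip
{\bf Step 2.} We claim that one of $X=\bigcup X_i$ and $Y=\bigcup Y_j$ is empty. By (\ref{low}) and (\ref{Ft}), each $\psi$ satisfies $X(\psi)=pX_0(\psi)$ or $Y(\psi)=pY_0(\psi)$. If $\psi\neq1$, then $X(\psi)=-Y(\psi)$, so in both cases $X(\psi)/p$ is an algebraic integer. It follows that for all $h,h'\in H$ the integer
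\[
|H|\big(1_X(h)-1_X(h')\big)=\sum_{\psi\neq1}X(\psi)\big(\overline{\psi(h)}-\overline{\psi(h')}\big)
\]
is divisible by $p$. Since $p\nmid|H|$, the function $1_X$ is constant, as claimed.

\medskip
{\bf Step 3.} By symmetry we may assume that $Y=\emptyset$. Then $A_i+B_j$ covers $\zz_{p^{\nu-1}}\times X_i$ exactly once and covers nothing else. Consequently, for any $t_0,\dots,t_{p-1}\in\zz_{p^{\nu-1}}$ and any $j$,
\begin{equation}\label{smaller}
A'\oplus B_j=G',\quad\hbox{where }A'=\bigcup_i\big(A_i+(t_i,0)\big).
\end{equation}
In particular all $B_j$ have the same cardinality. By Lemma \ref{alloc}, whether or not $B_j(\theta,1)$ vanishes is also independent of $j$.

\medskip
{\bf Step 4.} Suppose that (\ref{four}) fails, so that $\psi\neq1$ and
\[
A(\zeta,\psi)\,B(\zeta,1)\,A(\zeta',1)\,B(\zeta',\psi)\neq0.
\]
Put $\theta=\zeta^p$ and $\theta'=(\zeta')^p$. We will choose $j$ and the $t_i$ so that
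\begin{equation}\label{lower}
A'(\theta,\psi)\,B_j(\theta,1)\,A'(\theta',1)\,B_j(\theta',\psi)\neq0.
\end{equation}
This will contradict the inductive hypothesis for the tiling (\ref{smaller}).

By (\ref{split}), we can choose $j$ so that the fourth factor in (\ref{lower}) is nonzero. The second factor is nonzero for some index by (\ref{split}), hence for all indices by Step 3. The third factor is clearly nonzero if $\theta'=1$. If $\theta'\neq1$, then $A(\zeta',1)\neq0$ and (\ref{high}) give $B_j(\theta',1)=0$. By Lemma \ref{alloc}, $A'(\theta',1)\neq0$ for every choice of the $t_i$.

The first factor equals $\sum_i\theta^{t_i}A_i(\theta,\psi)$. The $B_j$ have equal cardinalities and $B(\zeta,1)\neq0$, so $\zeta$ does not have order $p$. If $\zeta=1$, the first factor is $A(1,\psi)\neq0$. Otherwise $\theta\neq1$, and $A_i(\theta,\psi)\neq0$ for some $i$. Increasing this $t_i$ by 1 changes the sum, so it can be made nonzero. This proves (\ref{lower}). \qed

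\bigskip
Theorem \ref{product} is contained in the next lemma, which also identifies the set $C$.

\begin{lemma}\label{slices}
Let $A\oplus B=G$, and let $\Sigma$ be a set of tame primes. Write $G=\big(\prod_{p\in\Sigma}G_p\big)\times H$, $U=\prod_{p\in\Sigma}U_p$ and $V=\prod_{p\in\Sigma}V_p$. For $v\in V$, let $C_v$ be the projection to $H$ of $B\cap((U+v)\times H)$, counted with multiplicity. Then $C_v$ is a set, and $A\oplus(V\times C_v)=G$.
\end{lemma}

\proof First let $\Sigma=\{p\}$. Expanding the indicator function of $U+v$ in characters, we obtain for every character $\psi$ of $H$
\begin{equation}\label{Cv}
C_v(\psi)=\frac1{|G_p|}\sum_{\chi'\in\widehat G_p}\overline{\chi'(v)U(\chi')}\,B(\chi'\psi).
\end{equation}
If $\psi=1$, only $\chi'=1$ contributes, by Lemma \ref{alloc}. Hence $|V|\,|C_v|=|B|$. We must check that $A(\chi\psi)V(\chi)C_v(\psi)=0$ whenever $\chi\in\widehat G_p$ and $\chi\psi\neq1$. For $\psi=1$ this follows from Lemma \ref{alloc}. Suppose that $\psi\neq1$ and $A(\chi\psi)V(\chi)\neq0$. Then $B(\chi)\neq0$, and Theorem \ref{identity} gives $A(\chi')B(\chi'\psi)=0$ for all $\chi'$. Thus every term in (\ref{Cv}) is zero.

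In general we add the primes to $\Sigma$ one at a time, applying the case just proved to the tiling $A\oplus(V\times C_v)=G$. The sets $U_p,V_p$ do not change in this process, since they depend only on $G$ and $A$. \qed

\begin{corollary}\label{zeros}
Let $A\oplus B=G$, let $p_1,\dots,p_k$ be distinct tame primes ($k\geq0$), and let $\chi_i\in\widehat G_{p_i}$. Let $\psi$ have order prime to $p_1\cdots p_k$. If $B(\chi_1)\cdots B(\chi_k)B(\psi)\neq0$ and $\chi_1\cdots\chi_k\psi\neq1$, then $A(\chi_1\cdots\chi_k\psi)=0$.
\end{corollary}

\proof Take $\Sigma=\{p_1,\dots,p_k\}$. Since $\sum_{v\in V}C_v(\psi)=B(\psi)$, there is a $v$ with $C_v(\psi)\neq0$. Also $V_{p_i}(\chi_i)\neq0$ for all $i$. Hence the complement $V\times C_v$ does not vanish at $\chi_1\cdots\chi_k\psi$, and (\ref{crit}) applies. \qed

\section{The classification}
\label{sec3}

We now prove Theorem \ref{main} and Corollary \ref{groups}. We write $e(t)=e^{2\pi it}$. The following observation will be used here and in the next section.

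\begin{lemma}\label{perm}
Let $S,T$ be abelian groups of the same finite order, and let $\xi$ be a character of $S\times T$ which is nontrivial on both $S$ and $T$. Then there is a set $K$ with $K\oplus S=K\oplus T=S\times T$ and $K(\xi)\neq0$.
\end{lemma}

\proof The graph of any bijection $S\to T$ is a complement of both subgroups. Choose $s\in S$ and $t\in T$ with $\xi(s),\xi(t)\neq1$, and a bijection which maps $0$ to $0$ and $s$ to $t$. Interchanging these two values changes $K(\xi)$ by $-(1-\xi(s))(1-\xi(t))\neq0$. One of the two graphs is therefore as required. \qed

\bigskip
\noindent{\bf Sufficiency.} If $\Pi$ contains at most one wild prime, (T2$'$) follows from Corollary \ref{zeros}. We take for $\psi$ the character belonging to the wild prime if there is one, and $\psi=1$ otherwise. If $\Pi$ contains no wild prime, then (T2) and (T2$'$) on $\Pi$ are the same condition, by Lemma \ref{alloc}.

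Suppose now that $|B|=n=pq$. Only $p$ and $q$ can be wild. By Corollary \ref{zeros} it is enough to show that $B(\chi_1\chi_2)\neq0$ whenever $\chi_1\in\widehat G_p$, $\chi_2\in\widehat G_q$ and $B(\chi_1)B(\chi_2)\neq0$. We use a theorem of de Bruijn \cite{dB} (see also \cite{LamL}): a multiset of $p^aq^b$-th roots of unity with sum zero can be partitioned into regular $p$-gons and regular $q$-gons. A multiset with exactly $pq$ elements can only involve polygons of one kind. Thus if $B(\chi_1\chi_2)=0$, we may assume that $B$ splits into $p$-element sets, each mapped by $\chi_1\chi_2$ onto a regular $p$-gon. The character $\chi_2$ is constant on each of these sets. Hence $B(\chi_1)=0$, a contradiction.

\bigskip
\noindent{\bf Necessity.} Let $p$ be wild, with $p^a\,\|\,m$. Then $a\geq1$ and $p^{a+1}$ divides $|G|$. Hence $G_p$ has a subgroup of order $p^{a+1}$ containing a copy of $\zz_p^2$. This subgroup is not cyclic, so it maps onto $\zz_p^2$ with a kernel of order $p^{a-1}$.

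Let $q$ be another prime divisor of $m$. Working in each Sylow subgroup separately, we can find subgroups $G''\subset G'\subset G$ with $|G''|=m/pq$ and $G'/G''\cong\zz_p^2\times\zz_q$. If $q$ is also wild, we can arrange instead that $G'/G''\cong\zz_{pq}^2$. Characters of $G'/G''$ of orders $p$ and $q$ will be lifted to $G'$, and then extended to elements of $\widehat G_p$ and $\widehat G_q$.

\medskip
{\bf Case (a).} Let $p,q\in\Pi$, with $p$ wild, and let $G'/G''=\zz_p^2\times\zz_q$. Define $f:\zz_p\times\zz_q\to\zz_p$ by $f(0,0)=1$, $f(1,1)=0$, and $f(x,z)=x$ otherwise. The set $K=\{(x,f(x,z),z)\}$ has the complement $\{0\}\times\zz_p\times\{0\}$. Its preimage $A\subset G'$ has $m$ elements and tiles $G'$, hence also $G$. For $\chi(x,y,z)=e(y/p)$ and $\psi(x,y,z)=e(z/q)$ we have
\[
A(\chi)=A(\psi)=0,\qquad A(\chi\psi)=|G''|\,\big(e(1/p)-1\big)\big(1-e(1/q)\big)\neq0.
\]
Thus (T2) fails.

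\medskip
{\bf Case (b).} Let $p,q\in\Pi$ both be wild, with $n\neq pq$. Let $G'/G''=S\times T$, where $S\cong T\cong\zz_{pq}$. Choose $\chi$ of order $p$ trivial on $S$, and $\psi$ of order $q$ trivial on $T$. Apply Lemma \ref{perm} with $\xi=\chi\psi$, and let $A\subset G'$ be the preimage of $K$. Then $|A|=m$ and $A(\chi\psi)\neq0$.

Let $B_S,B_T\subset G'$ be sets which map bijectively onto $S$ and $T$. Both are complements of $A$ in $G'$. The index of $G'$ in $G$ is $N=n/pq\geq2$. For any representatives $g_1,\dots,g_N$ of the cosets of $G'$, the set
\[
B=(B_T+g_1)\cup\bigcup_{i=2}^N(B_S+g_i)
\]
is a complement of $A$ in $G$, and
\[
B(\psi)=pq\,\psi(g_1)\neq0,\qquad B(\chi)=pq\sum_{i=2}^N\chi(g_i).
\]
Since $\chi$ is nontrivial on $G'$, we can choose $g_2$ within its coset so that $B(\chi)\neq0$. Then (T2$'$) fails. This completes the proof of Theorem \ref{main}. \qed

\bigskip
\noindent{\bf Proof of Corollary \ref{groups}.} Only primes dividing $|A|$ can occur in the hypotheses of (T2) and (T2$'$), and both conditions hold trivially when $k=1$. Hence (T2) holds in groups of prime power order, and by Theorem \ref{main} in cyclic groups. In any other group some $G_p$ is noncyclic and some $G_q$, $q\neq p$, is nontrivial. We then apply part (a) with $m=pq$.

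If $G$ properly contains $\zz_{pq}^2$, then part (b) with $m=pq$ shows that (T2$'$) can fail. Otherwise either $G$ has at most one noncyclic Sylow subgroup, or $G\cong\zz_{pq}^2$. In the latter case two primes can be wild only if $n=pq$. \qed

\bigskip
We remark that Theorem \ref{main}(a) needs commutativity even away from $\Pi$. Let $H$ be the affine group of the field with 8 elements. It has order 56 and acts doubly transitively. Split the field into sets $\Omega_1,\Omega_2$ of sizes 3 and 5. Take $a_1,\dots,a_{15}\in\zz_{15}$, equi-distributed modulo 3 and modulo 5 but not modulo 15. Choose $h_i\in H$ so that $h_i(0)$ runs through $\Omega_1$ as $i$ runs through the indices with $a_i$ in any given class modulo 5, and $h_i(1)$ likewise runs through $\Omega_2$ for each class modulo 3. Let
\[
A=\{(a_i,h_i)\},\qquad B=\{(b,h):\ 5|b,\ h(0)=0\}\cup\{(b,h):\ 3|b,\ h(0)=1\}.
\]
An element $(c,g)\in\zz_{15}\times H$ lies in the product of $A$ with the first or the second part of $B$, according as $g(0)\in\Omega_1$ or $g(0)\in\Omega_2$. Since $|B|=56$, this is a tiling. The Sylow 3- and 5-subgroups are cyclic, yet (T2) fails on $\{3,5\}$.

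\section{The examples}
\label{sec4}

In this section we prove Theorem \ref{examples}. The next lemma allows us to work with all the complements of a set at once.

\begin{lemma}\label{stack}
Let $B$ tile $G_0$. For every sufficiently large $\ell$ there is a tiling $A\oplus(B\times\{0\})=G_0\times\zz_\ell$ with the following property. If $\xi$ is a character trivial on $\zz_\ell$ and $A(\xi)=0$, then $K(\xi)=0$ for every complement $K$ of $B$ in $G_0$.
\end{lemma}

\proof Let $K_1,\dots,K_N$ be the complements of $B$. Form $A$ by placing $K_j$ in $n_j$ of the layers $G_0\times\{z\}$, where $n_j\geq0$ and $\sum n_j=\ell$. This is a complement of $B\times\{0\}$, and $A(\xi)=\sum n_jK_j(\xi)$. There are $\binom{\ell+N-1}{N-1}$ choices of $(n_j)$. For each $\xi$ such that some $K_j(\xi)\neq0$, only $O(\ell^{N-2})$ of them give $A(\xi)=0$. \qed

\bigskip
We will say that a pair of characters $(\chi,\psi)$ is {\em excluded} by $B$ if some complement of $B$ is nonzero at one of $\chi$, $\psi$, $\chi\psi$.

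\begin{lemma}\label{gadget}
There are abelian groups $D,E$ of exponent $pq$, a subgroup $W\subset E$ of index $pq$, and a function $f:D\to E$ whose graph $B_0\subset D\times E$ excludes all pairs $(\chi,\psi)$ such that $\chi^p=\psi^q=1$ and $\chi,\psi$ are trivial on $W$.
\end{lemma}

\proof We first find $X=\zz_p^a$, $Y=\zz_q^b$ and $\Omega\subset X\times Y$ such that
\begin{equation}\label{omega}
p\ \big|\ \#\{y:(x,y)\in\Omega\}\hbox{ for all }x,\qquad
q\ \big|\ \#\{x:(x,y)\notin\Omega\}\hbox{ for all }y.
\end{equation}
Take $|Y|\geq p$ and a positive multiple $c$ of $p$ with $c\equiv1\pmod q$. Write out the elements of $Y$ in a fixed order $c$ times, and cut this list into blocks of length $p$. Each block has $p$ distinct elements. Choose $|X|\equiv1\pmod q$ larger than the number of blocks, and assign the blocks to distinct elements of $X$. Let $(x,y)\in\Omega$ if $y$ lies in a block assigned to $x$. The first number in (\ref{omega}) is then $0$ or $p$, and the second is $|X|-c$.

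By (\ref{omega}), there is a function $c_1:\Omega\to\zz_p$ whose values are equi-distributed for each fixed $x$. Similarly, there is a function $c_2:(X\times Y)\setminus\Omega\to\zz_q$ whose values are equi-distributed for each fixed $y$. Let $D_p=\zz_p\times X$, $D_q=\zz_q\times Y$ and $D=D_p\times D_q$. For $u=(s,x,t,y)\in D$, define
\[
(f_1(u),f_2(u))=\left\{\begin{array}{ll}
(s+c_1(x,y),\ 0)&\hbox{if }(x,y)\in\Omega,\\[2mm]
(0,\ t+c_2(x,y))&\hbox{if }(x,y)\notin\Omega.
\end{array}\right.
\]
The multiset of values of $f_1(s,x,\cdot)$ on $D_q$ does not depend on $s$. Hence there is a map $g_2:D\to D_q$, bijective in $(t,y)$ for each fixed $(s,x)$, such that
\begin{equation}\label{label}
f_1(u)=f_1(0,x,g_2(u)).
\end{equation}
In the same way there is a map $g_1:D\to D_p$, bijective in $(s,x)$ for each fixed $(t,y)$, such that $f_2(u)=f_2(g_1(u),0,y)$. Let $E=\zz_p\times\zz_q\times D_p\times D_q$, with coordinates $(v_1,v_2,w_1,w_2)$, and put
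\[
W=\{v_1=v_2=0\}\subset E,\qquad f=(f_1,f_2,g_1,g_2).
\]

Suppose that a pair $(\chi,\psi)$ as in the lemma is not excluded. Write
\[
\chi=e\big((\lambda s+\mu v_1)/p\big)\chi_0(x).
\]
The subgroup $E$ is a complement of $B_0$, so $E(\chi)=0$, that is, $\mu\neq0$. We claim that $\lambda=0$. Otherwise consider the homomorphism $D\times E\to X\times D_q\times\zz_p$ given by $(x,w_2,\lambda s+\mu v_1)$. Its value at a point of $B_0$ determines $v_1$ by (\ref{label}), hence $s$, and then $(t,y)$ by the bijectivity of $g_2$. The target has $|D|$ elements, so the homomorphism is bijective on $B_0$. Its kernel is then a complement of $B_0$ on which $\chi$ is trivial, a contradiction.

The same argument applies to $\psi$, and we conclude that
\[
\chi\psi=e(\mu v_1/p+\mu'v_2/q)\,\chi_0(x)\psi_0(y),\qquad \mu\neq0,\ \mu'\neq0.
\]
The copy of $\zz_{pq}^2$ with coordinates $(s,t,v_1,v_2)$ is the direct sum of its subgroups
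\[
S=\{v_1=s,\ v_2=0\},\qquad T=\{v_1=0,\ v_2=t\},
\]
and $\chi\psi$ is nontrivial on both. Let $K$ be given by Lemma \ref{perm}. For each fixed $(x,y)$, the corresponding points of $B_0$ project bijectively onto a coset of $S$ or of $T$. Hence $K+W$ is a complement of $B_0$. Its value at $\chi\psi$ is $|W|\,K(\chi\psi)\neq0$, so the pair is excluded after all. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{examples}(a).} Let $\Gamma$ be the automorphism group of $E$, let $G_0=D^\Gamma\times E$, and let $B\subset G_0$ be the graph of the function
\[
(u_\sigma)_{\sigma\in\Gamma}\mapsto\sum_{\sigma\in\Gamma}\sigma\big(f(u_\sigma)\big).
\]
For $\sigma\in\Gamma$, define an embedding $\iota_\sigma:D\times E\to G_0$ by identifying $D$ with the factor indexed by $\sigma$, and applying $\sigma$ to $E$. The set $B$ meets each coset of the image of $\iota_\sigma$ in a translate of $\iota_\sigma(B_0)$. Therefore $\iota_\sigma$ maps complements of $B_0$ to complements of $B$.

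Let $\chi,\psi$ be any characters of $G_0$ with $\chi^p=\psi^q=1$. Both are trivial on some subgroup of $E$ of index $pq$. Since $E$ has exponent $pq$, the group $\Gamma$ permutes such subgroups transitively. Hence there is a $\sigma$ for which $\chi\circ\iota_\sigma$ and $\psi\circ\iota_\sigma$ are trivial on $W$. By Lemma \ref{gadget}, $B$ excludes $(\chi,\psi)$.

Now apply Lemma \ref{stack} with $\ell$ a large power of $r$. We have $|A|=\ell|E|$ and $|B|=|D|^{|\Gamma|}$, and the wild primes are $p$ and $q$. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{examples}(b).} Let $N>pq$ be a power of $r$, and write $N=sq+tp$ with integers $s,t\geq0$. Choose distinct subgroups $L_0,L_1,L_2\subset\zz_p^2$ of order $p$, and distinct subgroups $L'_0,L'_1,L'_2\subset\zz_q^2$ of order $q$. For $i=1,2$ we have
\[
H=\zz_p^2\times\zz_q^2=S_i\oplus T_i,\quad\hbox{where }S_i=L_0\times L_i',\ T_i=L_i\times L_0'.
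\]
Let $R$ be the multiset made up of $s$ copies of $L_0\times\zz_q^2$ and $t$ copies of $\zz_p^2\times L_0'$. For each $i$, it splits into $sq$ cosets of $S_i$ and $tp$ cosets of $T_i$. Label these $N$ pieces by the elements of $\zz_N$, and let $z_i(b)$ be the label of the piece containing $b\in R$. Put
\[
B=\{(b,z_1(b),z_2(b)):\ b\in R\}\subset H\times\zz_N^2.
\]
If $K$ is a complement of both $S_i$ and $T_i$ in $H$, then $K\times\{z:z_i=0\}$ is a complement of $B$.

Let $\chi,\psi$ have orders $p,q$. The kernel of $\chi\psi$ in $H$ has order $pq$, so $\chi\psi$ is trivial on at most one of $S_1,T_1,S_2,T_2$. By Lemma \ref{perm}, some complement of $B$ is nonzero at $\chi\psi$. Lemma \ref{stack}, with $\ell$ prime to $pqr$, now gives the required tiling of $\zz_{pqN}\times\zz_{pqN\ell}$.

Finally, consider any tiling whose wild primes are just $p$ and $q$, and let $C\subset G_p\times G_q$ be as in Theorem \ref{product}. If $A(\chi\psi)\neq0$ for all nontrivial $\chi\in\widehat G_p$ and $\psi\in\widehat G_q$, then $C$ vanishes at all these products. Hence $1_C(x,y)=\phi_1(x)+\phi_2(y)$ for some real functions $\phi_1,\phi_2$. As $1_C$ takes at most two values, one of $\phi_1,\phi_2$ is constant. Then $|G_p|$ or $|G_q|$ divides $|C|$, which is impossible because $pq$ divides $|A|$. \qed

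\end{document}
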